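\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage[top=2.54cm, bottom=2.54cm, left=3.28cm, right=3.28cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{An elementary proof that the star minimizes the $p$-energy of connected graphs for $0<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $p$-energy of a graph $G$ with adjacency eigenvalues $\lambda_1,\dots,\lambda_n$ is $\mathcal{E}_p(G)=\sum_i|\lambda_i|^p$. Answering a question of Nikiforov, Tang, Liu and Wang showed by means of a Coulson-type integral formula that, for $0<p<2$, the star is the unique connected graph of order $n$ with least $p$-energy. We give a short, self-contained proof of their theorem, including the case of equality. It uses only a count of vertex degrees and the inequality $t^{p/2}\ge t$ for $0\le t\le 1$.
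\end{abstract}

\section{Introduction}

All graphs below are finite and simple. For a graph $G$ with $n$ vertices and $m$ edges, we write $N(v)$ for the set of neighbours of a vertex $v$, and $d(v)=|N(v)|$ for its degree. Let $A$ be the adjacency matrix of $G$, with eigenvalues $\lambda_1,\dots,\lambda_n$ labelled so that $|\lambda_1|\ge\dots\ge|\lambda_n|$. For $p>0$, the \emph{$p$-energy} of $G$ is
\[
\mathcal{E}_p(G)=\sum_{i=1}^n|\lambda_i|^p .
\]
In particular, $\mathcal{E}_1(G)$ is the usual graph energy, and $\mathcal{E}_2(G)=\operatorname{tr}A^2=2m$.

We denote the path and the star on $n$ vertices by $P_n$ and $S_n$. For $n\ge2$ the nonzero eigenvalues of $S_n$ are $\pm\sqrt{n-1}$, each simple, so $\mathcal{E}_p(S_n)=2(n-1)^{p/2}$. Nikiforov asked whether these two graphs are extremal on the two sides of $p=2$. His question has become known as the following conjecture.

\begin{conj}[\cite{Nikiforov2016}, Question 4.51]\label{conj}
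Every connected graph $G$ on $n$ vertices satisfies
\begin{itemize}
\item[(a)] $\mathcal{E}_p(G)\ge\mathcal{E}_p(P_n)$ for $p>2$;
\item[(b)] $\mathcal{E}_p(G)\ge\mathcal{E}_p(S_n)$ for $1<p<2$.
\end{itemize}
\end{conj}

Part (a) was recently proved by Liu and Tang \cite{LT}. Part (b) was obtained for bipartite graphs by Arizmendi and Arizmendi \cite{AA}, and in general by Tang, Liu and Wang, in the following stronger form.

\begin{thm}[\cite{TLW}]\label{mainthm}
Let $0<p<2$. Every connected graph $G$ on $n$ vertices satisfies
\[
\mathcal{E}_p(G)\ge\mathcal{E}_p(S_n),
\]
and the inequality is strict unless $G\cong S_n$.
\end{thm}

The proof in \cite{TLW} starts from a Coulson-type integral formula and derives an integral for the difference of two $p$-energies. It then determines the sign of the integrand from a bound on $\mathcal{E}_4(G)$, which in turn comes from Hong's bound on the spectral radius \cite{Hong}. The characterization of the star rests on the equality case of Hong's theorem.

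A second route treats the positive and negative eigenvalues separately. Elphick, Tang and Zhang \cite[Theorem 5.7]{ETZ} showed that each sign contributes at least $(n-1)^{p/2}$ to $\mathcal{E}_p(G)$ when $0<p<1$. Liu, Tang and Zhang \cite[Corollary 4.4]{LTZ} extended this to $0<p\le2$, as a consequence of their proof of the square-energy conjecture.

\begin{thm}[\cite{LTZ}, Theorem 1.2]\label{thmLTZ}
For a connected graph on $n$ vertices, both $\sum_{\lambda_i>0}\lambda_i^2$ and $\sum_{\lambda_i<0}\lambda_i^2$ are at least $n-1$.
\end{thm}

The inequality of Theorem~\ref{mainthm} follows quickly from Theorem~\ref{thmLTZ}. The latter, however, is a considerably deeper result, proved through an inequality for doubly nonnegative matrices by an induction that distinguishes graphs with and without cut vertices.

In this paper we give a direct proof of Theorem~\ref{mainthm} that relies on none of these results. The idea is to ignore the signs of the eigenvalues and to compare $\lambda_1^2$ with $n-1$. If $\lambda_1^2>n-1$, then $\lambda_1$ contributes more than half of $\mathcal{E}_p(S_n)$, and the other eigenvalues together contribute at least half. If $\lambda_1^2\le n-1$, the identity $\sum_i\lambda_i^2=2m$ already suffices.

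The individual ingredients are known. Hong's bound, which we reprove in a few lines, was first applied to this problem in \cite{TLW}. Subadditivity of $t^{p/2}$ is used in \cite[Corollary 4.4]{LTZ}. Setting aside the largest singular value, and estimating a sum of singular values by the sum of their squares, are familiar devices for $p=1$; see \cite{Nikiforov2007,Goldberg}. Our contribution is the division into the two cases above, which removes the need for an integral formula, a fourth-moment estimate, the equality case of Hong's theorem, or Theorem~\ref{thmLTZ}.

Section~\ref{sec2} proves the two preliminary facts, and Section~\ref{sec3} deduces Theorem~\ref{mainthm}. Section~\ref{sec4} records a refinement that takes the number of edges into account.

\section{Preliminaries}\label{sec2}

\subsection{Two Inequalities for Powers}

Let $0<q<1$. Then
\begin{equation}\label{eq1}
t^q\ge t\quad\text{for }0\le t\le1,\quad\text{with equality only for }t\in\{0,1\}.
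\end{equation}
Consequently, for nonnegative numbers $a_1,\dots,a_r$,
\begin{equation}\label{eq2}
a_1^q+\dots+a_r^q\ge(a_1+\dots+a_r)^q .
\end{equation}
Indeed, if $s=\sum_ia_i>0$, then \eqref{eq1} gives $\sum_i(a_i/s)^q\ge\sum_ia_i/s=1$.

\subsection{A Bound for the Largest Eigenvalue}

The next inequality is Hong's. The proof is the standard estimate by row sums of $A^2$ (cf.\ \cite{FMS,Cao}).

\begin{prop}[\cite{Hong}]\label{prop1}
If $G$ is connected, with $n$ vertices and $m$ edges, then $\lambda_1^2\le2m-(n-1)$.
\end{prop}

\begin{proof}
Scale a real eigenvector $x$ for $\lambda_1$ so that $|x_w|\le1$ for all $w$ and $x_v=1$ for some vertex $v$. Then
\[
\lambda_1^2=(A^2x)_v=\sum_{u\in N(v)}\sum_{w\in N(u)}x_w\le\sum_{u\in N(v)}d(u)=2m-\sum_{u\notin N(v)}d(u).
\]
The last sum runs over $v$ and $n-1-d(v)$ other vertices, none of them isolated. It is therefore at least $d(v)+(n-1-d(v))=n-1$.
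\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We may assume $n\ge2$. Put $q=p/2$ and $t_i=\lambda_i^2/(n-1)$. Since $\mathcal{E}_p(S_n)=2(n-1)^q$, we must show that $\sum_it_i^q\ge2$, with equality only for the star.

\medskip
\noindent\textbf{Case 1: $t_1>1$.} By Proposition~\ref{prop1}, $t_2+\dots+t_n=(2m-\lambda_1^2)/(n-1)\ge1$. Hence \eqref{eq2} gives
\[
\sum_{i=1}^nt_i^q\ge t_1^q+(t_2+\dots+t_n)^q>2 .
\]

\noindent\textbf{Case 2: $t_1\le1$.} Every $t_i$ now lies in $[0,1]$, and $m\ge n-1$ because $G$ is connected. Hence \eqref{eq1} gives
\[
\sum_{i=1}^nt_i^q\ge\sum_{i=1}^nt_i=\frac{2m}{n-1}\ge2 .
\]

Equality can occur only in Case 2, and it forces $m=n-1$ and $t_i\in\{0,1\}$ for all $i$. Then $G$ is a tree and exactly two of the $t_i$ are nonzero, so $A$ has rank $2$. A tree other than a star contains an induced $P_4$, whose adjacency matrix has determinant $1$, so such a tree has rank at least $4$. Therefore $G\cong S_n$.
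\end{proof}

\section{Concluding Remarks}\label{sec4}

The proof of the inequality used only two facts about the spectrum: the squared eigenvalues have sum $2m\ge2(n-1)$, and all but the largest have sum at least $n-1$. Keeping track of $m$ turns the same facts into a sharper bound.

For this we use Karamata's inequality \cite[Chapter 3, Proposition C.1]{MOA}. Let $a_1\ge\dots\ge a_n\ge0$ and $b_1\ge\dots\ge b_n\ge0$ have equal sums, and suppose that $a_1+\dots+a_k\le b_1+\dots+b_k$ for every $k$. Then $\sum_if(a_i)\le\sum_if(b_i)$ for every convex function $f$ on $[0,\infty)$, and the reverse holds for concave $f$.

\begin{prop}\label{prop2}
Let $G$ be connected, with $n\ge2$ vertices and $m$ edges. For $0<p<2$,
\[
\mathcal{E}_p(G)\ge(2m-n+1)^{p/2}+(n-1)^{p/2},
\]
and for $p>2$ the reverse inequality holds.
\end{prop}

\begin{proof}
Take $a_i=\lambda_i^2$ and $b=(2m-n+1,\,n-1,\,0,\dots,0)$. The sequence $b$ is nonincreasing since $m\ge n-1$, and both sequences sum to $2m$. Proposition~\ref{prop1} gives $a_1\le b_1$, and every later partial sum of $b$ equals $2m$. Now apply Karamata's inequality to $f(t)=t^{p/2}$.
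\end{proof}

For $p>2$, Proposition~\ref{prop2} implies the bound $\mathcal{E}_p(G)\le2m(2m-n+1)^{(p-2)/2}$ of \cite[Proposition 2]{TLW}, and improves it whenever $G$ is not a tree. Since it is an upper bound in that range, it does not give a new proof of Conjecture~\ref{conj}\,(a).

\begin{thebibliography}{99}

\bibitem{AA}
G.~Arizmendi and O.~Arizmendi, The graph energy game, arXiv:2012.14114.

\bibitem{Cao}
D.~Cao, Bounds on eigenvalues and chromatic numbers, \emph{Linear Algebra Appl.} 270 (1998), 1--13.

\bibitem{ETZ}
C.~Elphick, Q.~Tang and S.~Zhang, A spectral lower bound on chromatic numbers using $p$-energy, \emph{European J. Combin.} 132 (2026), 104252.

\bibitem{FMS}
O.~Favaron, M.~Mah\'eo and J.-F.~Sacl\'e, Some eigenvalue properties in graphs (conjectures of Graffiti II), \emph{Discrete Math.} 111 (1993), 197--220.

\bibitem{Goldberg}
F.~Goldberg, Graph energy estimates via the Chebyshev functional, arXiv:1407.7430.

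\bibitem{Hong}
Y.~Hong, A bound on the spectral radius of graphs, \emph{Linear Algebra Appl.} 108 (1988), 135--139.

\bibitem{LT}
Y.~Liu and Q.~Tang, Path-minimality of $p$-energy for connected graphs, arXiv:2605.22730.

\bibitem{LTZ}
Y.~Liu, Q.~Tang and S.~Zhang, The positive and negative square-energy conjecture, arXiv:2607.18031.

\bibitem{MOA}
A.~W.~Marshall, I.~Olkin and B.~C.~Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, New York, 2011.

\bibitem{Nikiforov2007}
V.~Nikiforov, The energy of graphs and matrices, \emph{J. Math. Anal. Appl.} 326 (2007), 1472--1475.

\bibitem{Nikiforov2016}
V.~Nikiforov, Beyond graph energy: norms of graphs and matrices, \emph{Linear Algebra Appl.} 506 (2016), 82--138.

\bibitem{TLW}
Q.~Tang, Y.~Liu and W.~Wang, On a conjecture of Nikiforov concerning the minimal $p$-energy of connected graphs, arXiv:2410.16604.

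\end{thebibliography}

\end{document}
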